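\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\ru}[1]{\lceil #1\rceil}
\newcommand{\rd}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\mult}{mult}

\title[Bicanonical maps of threefolds]{On bicanonical maps of threefolds of general type with volume at least $73$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

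\begin{abstract}
We show that the bicanonical image of a smooth projective $3$-fold of general type has dimension at least $2$ as soon as the canonical volume is at least $73$. The previous bound, due to Jiang and Liu, was $12^6$. The same conclusion holds whenever the bigenus is at least $16$. We also show that the bigenus is positive if the volume is at least $34$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective variety of general type. A basic problem of explicit birational geometry is to describe the pluricanonical maps $\Phi_{|mK_X|}$ for small $m$ in terms of invariants such as the canonical volume $\Vol(X)$.

When the volume is large, these maps are expected to behave as well as they do in one dimension less. For canonical stability indices this is a theorem of Chen and Liu \cite{CL}. In dimension $3$ there are explicit results, starting with Todorov \cite{Tod}. For instance, Chen and Ding \cite{CD} proved that $\Phi_{|5K_X|}$ is birational when $\Vol(X)\ge 86$.

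The known bounds for the bicanonical map of a $3$-fold are much larger. Write $P_2(X)=h^0(X,2K_X)$ and $d_2(X)=\dim\overline{\Phi_{|2K_X|}(X)}$, with $d_2(X)=-1$ if $P_2(X)=0$. Di Biagio \cite{DiB} proved that $P_2(X)\geq 1$ if $\Vol(X)>879^3$. Chen, Jiang, and Yan \cite{CJY} proved that $d_2(X)\ge2$ if $p_g(X)\ge 202$. Jiang and Liu \cite[Theorem~1.1]{JL} proved that $d_2(X)\ge 2$ if $\Vol(X)>12^6=2985984$. Our main result improves this last theorem.

\begin{theorem}\label{main}
If $X$ is a smooth projective $3$-fold of general type with $\Vol(X)\ge 73$, then $d_2(X)\ge2$.
\end{theorem}

We do not determine the optimal constant. It is at least $1/6$, since the general hypersurface $X_{15}\subset\bP(1,2,3,3,5)$ has volume $1/6$ and $P_2=2$ (see \cite{IF}). For comparison, the usual count of conditions needs $\Vol(X)>64$ just to produce a divisor singular enough to separate tangent vectors at a general point.

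Let us describe the proof. As in \cite{Tod,JL}, we create non-klt centers through a very general point, and we treat curves and pencils of surfaces separately. For curves, we lift sections from the successive quotients of a chain of multiplier ideals. The centers then need be neither isolated nor cut down, and $\Vol(X)>64$ suffices.

The main difficulty is a pencil of surfaces $F$ of small volume. In \cite{CJY,JL}, all bicanonical sections of $F$ are extended to $X$, at a cost governed by the global log canonical threshold of $F$. We extend only two sections. They are found by an arithmetic argument on the jumps of multiplier ideals (Proposition~\ref{return}), whose constants do not depend on $F$. This gives a result with no hypothesis on the volume.

\begin{theorem}\label{bigenus}
If $X$ is a smooth projective $3$-fold of general type with $P_2(X)\ge16$, then $d_2(X)\ge2$. In particular, $d_2(X)\geq 2$ if $\Vol(X)>30+6\chi(\OO_X)$.
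\end{theorem}

Thus a counterexample to Theorem~\ref{main} has $\chi(\OO_X)\ge8$. This forces $F$ to lie on or below the Castelnuovo line, where it can be handled directly. The same method improves Di Biagio's bound.

\begin{theorem}\label{nonvan}
If $X$ is a smooth projective $3$-fold of general type with $\Vol(X)\ge34$, then $P_2(X)\ge1$.
\end{theorem}

\section{Preliminaries}

We work over $\mathbb C$ and follow the terminology of \cite{KM,Laz}.

\subsection{Conventions}
Fibrations have connected fibers. The multiplier ideal of an effective $\bQ$-divisor $\Delta$ on a smooth variety is denoted by $\cJ(\Delta)$, and the fractional part of a real number $x$ by $\{x\}$.

By the \emph{vanishing theorem} we mean the Kawamata--Viehweg theorem and its relative version. On a smooth projective surface $S$ it gives $H^i(S,K_S+\ru L)=0$ for $i>0$ and every nef and big $\bQ$-divisor $L$, with no normal crossing hypothesis \cite[Example~9.4.12]{Laz}.

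We use the following facts on a minimal surface $S$ of general type \cite{Bom,BHPV}. We have $P_2(S)\geq 2$ and $K_S^2\ge 2p_g(S)-4$. If $q(S)>0$, then $K_S^2\ge2$. The system $|mK_S|$ is free for $m\ge4$.

\subsection{Very general points}
Given a smooth projective variety $Y$ and a $\bQ$-divisor $L$, fix a countable algebraically closed field $\Bbbk\subset\mathbb C$ over which $Y$, $K_Y$ and $L$ are defined. A point is \emph{very general} if it lies on no proper subvariety defined over $\Bbbk$. A subvariety through such a point is a very general member of an irreducible family covering $Y$, namely the closure over $\Bbbk$ of its Chow point.

\begin{lemma}\label{curve}
Let $Y$ be of general type, and let $\nu\colon\widetilde C\to Y$ be the normalization of a curve through a very general point. Then $K_{\widetilde C}-\nu^*K_Y$ is linearly equivalent to an effective divisor, and $g(\widetilde C)\ge2$.
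\end{lemma}

\begin{proof}
The curve is a general member of a covering family. So the normal sheaf of $\nu$ is generically generated by global sections, and its determinant is effective. As $K_Y$ is big, $\deg\nu^*K_Y>0$.
\end{proof}

\subsection{Euler characteristics}
Both parts of the next lemma are well known.

\begin{lemma}\label{RR}
Let $X$ be a smooth projective $3$-fold of general type.
\begin{enumerate}
\item $\Vol(X)\le 2P_2(X)+6\chi(\OO_X)$.
\item If $f\colon X\to B$ is a fibration over a curve whose general fiber $F$ has $q(F)=0$, then $\chi(\OO_X)\le 1+p_g(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Reid's formula \cite[Corollary~10.3]{Reid} on a minimal model reads $P_2(X)=\frac12\Vol(X)-3\chi(\OO_X)+l(2)$, where $l(2)\ge0$.

(2) The sheaf $R^1f_*\omega_X$ is torsion free \cite{Kol} of rank $0$, so it vanishes. The bundle $f_*\omega_{X/B}$ is nef \cite{Fuj} of rank $p_g(F)$. Hence
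\[
h^2(\OO_X)=h^1(f_*\omega_X)=h^0((f_*\omega_{X/B})^\vee)\le p_g(F).\qedhere
\]
\end{proof}

\subsection{Jumps of multiplier ideals}\label{jumps}
We fix notation for the standard tie-breaking construction. Let $Y$ be a smooth projective variety, $L$ a nef and big $\bQ$-divisor, and $\Delta\equiv\delta L$ an effective $\bQ$-divisor with $0<\delta<1$.

By Kodaira's lemma, there are a resolution $\mu\colon Y'\to Y$ and an $\mathbb R$-divisor $G=\sum g_iE_i$, with all $g_i>0$, such that $\mu^*L-G$ is ample and $\sum E_i$ is a simple normal crossing divisor containing the exceptional locus and the supports of $\mu^*L$ and $\mu^*\Delta$. Since ampleness is open, we may assume that $1,g_1,g_2,\dots$ are linearly independent over $\bQ$. For a sufficiently small rational $\epsilon>0$ and $t\in[0,1]$, put
\[
\Gamma=\mu^*\Delta+\epsilon G=\sum m_iE_i,\qquad L_t=\mu^*L-t\Gamma,\qquad \cM_t=\mu_*\OO_{Y'}(K_{Y'}+\ru{L_t}).
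\]
The $\cM_t$ are decreasing subsheaves of $\OO_Y(K_Y+\ru L)$. On the open set where $L$ is integral we have $\cM_t=\OO_Y(K_Y+L)\otimes\cJ_t$, with $\cJ_0=\OO_Y$ and $\cJ_t\subset\cJ(t\Delta)$. As $\epsilon$ is small, for $t=\frac14$ and $t=1$ we have $\rd{t\Gamma}=\rd{t\mu^*\Delta}$, and so $\cJ_t=\cJ(t\Delta)$.

For $t>0$ the class $L_t\equiv(1-t\delta-t\epsilon)\mu^*L+t\epsilon(\mu^*L-G)$ is ample. The vanishing theorem gives
\begin{equation}\label{H1}
H^1(Y,\cM_t)=0\qquad(0\le t\le 1).
\end{equation}

A \emph{jump} is a number $t\in(0,1]$ for which some $E=E_i$ has integral coefficient in $L_t$. This $E$ is unique, because $m_i/m_j$ is irrational for $i\neq j$. We call $\mu(E)$ the \emph{center} of the jump. Write $t-$ for a number slightly smaller than $t$. Then $\ru{L_{t-}}=\ru{L_t}+E$, and relative vanishing gives an exact sequence
\begin{equation}\label{seq}
0\to\cM_t\to\cM_{t-}\to\cG_t\to0,\qquad \cG_t=\mu_*\OO_E(K_E+\ru{L_t}|_E).
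\end{equation}
By \eqref{H1}, it remains exact on global sections. The jump is \emph{nontrivial} if $\cG_t\ne0$. In that case $\cG_t$ is a torsion-free sheaf on the center.

\section{Adjoint systems on surfaces of general type}

In this section we give three ways of finding sections on a surface when the volume alone is too small to provide them.

\subsection{Bicanonical sections of multiplier ideals}
We start with a lemma on fractional parts. Its first case is close to the computation of Shokurov's complements on $\bP^1$.

\begin{lemma}\label{arith}
Let $\alpha_1,\dots,\alpha_r$ be real numbers with integral sum, and put $\varphi(k)=\sum_i\{k\alpha_i\}$. Let $k_0$ be a positive integer with $\varphi(k_0)\ge2$. Put $N=7$ if $k_0=1$, and $N=4k_0$ if $k_0\ge2$. Assume that $k\alpha_i\notin\mathbb Z$ for all $i$ and all $1\le k\le N$. Then $\varphi(k)\ge2$ for some $k$ with $k_0<k\le N$.
\end{lemma}

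\begin{proof}
The values $\varphi(k)$ are positive integers, so suppose that $\varphi(k)=1$ for $k_0<k\le N$. Let $v(k)$ be the vector $(\{k\alpha_i\})_i$, and put $x=v(k_0)$.

The number of coordinates of $x$ exceeding $\frac12$ is $2\varphi(k_0)-\varphi(2k_0)\ge3$. A coordinate in $(\frac12,\frac23)$ contributes more than $\frac12$ to $\varphi(3k_0)$, so there is at most one such coordinate. A coordinate above $\frac23$ contributes more than $\frac13$ to $\varphi(2k_0)$, so there are at most two of these. Hence $\varphi(k_0)=2$, and after reordering $x=(a,b,c,\dots)$ with $\frac12<a<\frac23<b\le c$. The other coordinates are less than $\frac16$. From $\sum\rd{4x_i}=7$ we get $b<\frac34<c$. Since $\sum x_i=2$, it follows that
\[
\tfrac12<a<\tfrac7{12},\qquad \tfrac23<b<\tfrac34<c<\tfrac56,\qquad x_i<\tfrac1{12}\quad(i\ge4).
\]

\medskip
{\bf Case 1}. $k_0=1$.

From $\sum\rd{5x_i}=9$ we get $c>\frac45$. Hence $a<\frac8{15}$ and $b<\frac7{10}$. Then $\sum\rd{7x_i}=3+4+5$, so $\varphi(7)=2$, a contradiction.

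\medskip
{\bf Case 2}. $k_0\ge2$.

Put $y=v(k_0+1)$ and $z=v(2k_0-1)$. Let $w=v(k)$ be either of them, so that $k_0<k<2k_0$ and $\varphi(k)=\varphi(k+k_0)=\varphi(k+2k_0)=1$. Then $\sum w_i=1$, exactly two coordinates of $w+x$ exceed $1$, and exactly one coordinate of $w+v(2k_0)$ exceeds $1$.

Since $1-x_i>\frac16$ for all $i$ and $1-x_i>\frac{11}{12}$ for $i\ge4$, two of the inequalities
\[
w_1>1-a,\qquad w_2>1-b,\qquad w_3>1-c
\]
hold. In particular all $w_i<\frac56$. The condition on $w+v(2k_0)$ then gives $w_2>2-2b$ or $w_3>2-2c$. The former excludes $w_1>1-a$, because $a+2b<2$. So $w$ is of one of the following types:
\begin{itemize}
\item[(I)] $w_1>1-a$ and $w_3>2-2c$;
\item[(II)] $w_2>1-b$ and $w_3>2-2c$;
\item[(III)] $w_2>2-2b$ and $w_3>1-c$.
\end{itemize}
As $\varphi(3k_0)=1$, the vector $y+z$ is obtained from $v(3k_0)=(3a-1,3b-2,3c-2,\dots)$ by adding $1$ to a single coordinate, say the $j$-th.

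If $j\ne2$, then $y_2+z_2=3b-2<1-b$, so $y$ and $z$ are of type (I). Now $y_1+z_1>2-2a>3a-1$ forces $j=1$, while $y_3+z_3>4-4c>3c-2$ forces $j=3$. This is impossible.

If $j=2$, then $y_3+z_3=3c-2<3-3c$, so $y$ and $z$ are of type (III). Thus $3c-2>2-2c$ and $3b-1>4-4b$. This gives $a+b+c>\frac12+\frac57+\frac45>2$, a contradiction.
\end{proof}

The next proposition is the key step. The idea of comparing the multiplier ideals of several multiples of one divisor goes back to Koll\'ar \cite[Appendix]{CCJ}. Here the non-klt locus may contain curves, which is why the constants do not involve $K_S^2$.

\begin{proposition}\label{return}
Let $S$ be a minimal surface of general type, and let $\Delta\equiv\delta K_S$ be an effective $\bQ$-divisor with $0<\delta<1$. If $\lct(S;\Delta)\le\frac17$, then
\[
h^0\big(\OO_S(2K_S)\otimes\cJ(\tfrac14\Delta)\big)>h^0\big(\OO_S(2K_S)\otimes\cJ(\Delta)\big).
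\]
\end{proposition}

\begin{proof}
Apply \S\ref{jumps} with $L=K_S$. By \eqref{seq}, it suffices to find a jump $t>\frac14$ with $h^0(\cG_t)>0$.

Let $t_1$ be the first nontrivial jump, so that $t_1\le\frac17$. Let $E$ be its divisor and $m$ the coefficient of $E$ in $\Gamma$. The jumps belonging to $E$ are the numbers $k/m$ for integers $1\le k\le m$. In particular $m\ge7$. Put
\begin{equation}\label{phi}
\varphi(k)=\ru{L_{k/m}}\cdot E=L_{k/m}\cdot E+\sum_{E_i\ne E}\{km_i/m\}\,(E_i\cdot E).
\end{equation}
This is a positive integer, so $h^0(\cG_{k/m})=g(E)-1+\varphi(k)$. If $g(E)\ge1$, we take $k=\rd m$. So assume that $E\simeq\bP^1$.

We claim that $h^0(\cG_{t_1})>0$. This is clear if $\mu(E)$ is a point. Otherwise the surjection $\OO_S(2K_S)\to\cG_{t_1}$ shows that $K_E+\ru{L_{t_1}}|_E$ has degree at least $2K_S\cdot\mu(E)\ge0$, which proves the claim. Thus $\varphi(mt_1)\ge2$.

Next we write the first term of \eqref{phi} in terms of fractional parts. It equals $e-k\gamma$, where $e=\mu^*K_S\cdot E$ is a non-negative integer and $\gamma=(\Gamma\cdot E)/m$. It is positive for $1\le k\le m$. If $e=0$, it equals $n\{-k\gamma/n\}$ for a large integer $n$. If $e>0$, then $\gamma>0$ because $\epsilon$ is small, and it equals $e\{-k\gamma/e\}$. In both cases there are real numbers $\alpha_i$ such that
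\[
\varphi(k)=\sum_i\{k\alpha_i\}\quad\text{and}\quad k\alpha_i\notin\mathbb Z\qquad\text{for }1\le k\le m.
\]
Their sum is an integer because $\varphi(1)$ is.

Let $k_0\le m$ be the largest integer with $\varphi(k_0)\ge2$, and suppose that $k_0/m\le\frac14$. Then $m\geq\max\{7,4k_0\}$, and Lemma~\ref{arith} contradicts the maximality of $k_0$. Hence $t=k_0/m$ is the required jump.
\end{proof}

\subsection{Restriction to curves}

\begin{lemma}\label{restr}
Let $S$ be a smooth projective surface, $L$ a $\bQ$-divisor, and $C$ a smooth nef curve, possibly disconnected. Suppose that $L-C$ is big, with Zariski decomposition $P+N$. Then the restriction of $H^0(K_S+\ru L)$ to $C$ has dimension at least $\frac12(K_S+C)\cdot C+P\cdot C$.
\end{lemma}

\begin{proof}
Since $H^1(K_S+\ru P)=0$, the space $H^0(K_S+\ru P+C)$ maps onto $H^0(K_C+\ru P|_C)$. The divisor $\ru L-C-\ru P$ is effective and supported on $N$. It contains no component of $C$, since these have non-negative self-intersection. Now apply Riemann--Roch on $C$.
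\end{proof}

For irregular surfaces we combine this with Pardini's covering trick \cite{Par}.

\begin{lemma}\label{irreg}
Let $S$ be a smooth projective surface with $q(S)>0$. If $L$ is a nef and big $\bQ$-divisor with $K_S-L$ pseudo-effective, then $h^0(K_S+\ru L)\ge\frac34L^2$.
\end{lemma}

\begin{proof}
Let $a\colon S\to A$ be the Albanese map, $H$ a very ample divisor on $A$, and $h=a^*H$. Let $T=\sup\{t\mid L-th\text{ is big}\}$, and let $P(t)$ be the positive part of $L-th$ for $0\le t<T$. The derivative of $\Vol(L-th)$ is $-2P(t)\cdot h$, so $L^2=2\int_0^TP(t)\cdot h\,dt$.

Multiplication by $k$ on $A$ induces an \'etale cover $p\colon S_k\to S$ of degree $k^{2q(S)}$ and a map $a_k\colon S_k\to A$. A general $C\in a_k^*|H|$ is smooth, and $C\equiv k^{-2}p^*h$. By the vanishing theorem,
\[
h^0(K_{S_k}+\ru{p^*L})=k^{2q(S)}h^0(K_S+\ru L).
\]
Apply Lemma~\ref{restr} to $p^*L-(j-1)C$ for $1\le j<k^2T$ and add up. Since $C^2\geq 0$ and $K_S\cdot h\ge P(t)\cdot h$, we obtain
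\[
h^0(K_S+\ru L)\ge\frac{3}{2k^2}\sum_{1\le j<k^2T}P(j/k^2)\cdot h.
\]
The right-hand side tends to $\frac34L^2$ as $k\to\infty$.
\end{proof}

\subsection{Surfaces on or below the Castelnuovo line}

\begin{lemma}\label{cast}
Let $S$ be a minimal surface of general type with $q(S)=0$. Assume that either $p_g(S)\ge7$ and $K_S^2\le14$, or $p_g(S)\ge5$ and $K_S^2\le7$. Let $\sigma\colon S'\to S$ be a birational morphism from a smooth projective surface, and let $L\equiv\kappa\sigma^*K_S$ be a $\bQ$-divisor with $\kappa>\frac12$. Then $h^0(K_{S'}+\ru L)\ge2$.
\end{lemma}

\begin{proof}
We may replace $S'$ by a higher model and $L$ by its pullback, as this does not increase $h^0(K_{S'}+\ru L)$. It suffices to find a fibration of $S'$ over a curve, with general fiber $C$, such that $\sigma^*K_S-2C$ is pseudo-effective. Indeed, $L-C$ is then big, and Lemma~\ref{restr} gives $h^0(K_{S'}+\ru L)>g(C)-1\ge1$.

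If $|K_S|$ is composed with a pencil, we use that pencil. So let the canonical image $\Sigma\subset\bP^{p_g(S)-1}$ be a surface. We need a pencil on $\Sigma$ two general members of which lie in a hyperplane section.

Suppose that $\Phi_{|K_S|}$ is birational. By Castelnuovo's theorem, $K_S^2\ge3p_g(S)-7$, and in the case of equality $\Sigma$ lies on a $3$-fold of minimal degree (see \cite[\S1]{AK}). Thus $p_g(S)=7$, $K_S^2=14$, and this $3$-fold has degree $4$ in $\bP^6$. It is a rational normal scroll, possibly singular, or the cone over the Veronese surface. We use the planes of the scroll in the first case, and the cones over a pencil of conics in the second.

Otherwise $e=\deg\Sigma\le\frac12K_S^2$. If $K_S^2\le7$, then $\Sigma$ is a cubic scroll or cone in $\bP^4$, and we use its ruling.

It remains to treat $e\le7$ and $p_g(S)\ge7$. Let $H$ be the pullback of a general hyperplane section to a resolution $\Sigma'$ of $\Sigma$. Since $h^0(H|_H)\ge6$, Clifford's theorem shows that $H|_H$ is non-special, so $g(H)\le e-5\le2$. Hence
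\[
(K_{\Sigma'}+\tfrac23H)\cdot H\le\tfrac53e-12<0.
\]
Run the $(K_{\Sigma'}+\frac23H)$-minimal model program. As $H$ is nef, it contracts only $(-1)$-curves $E$ with $H\cdot E\le1$, so the image of $H$ stays smooth. It ends with a $\bP^1$-bundle whose fiber $\ell$ satisfies $H\cdot\ell\le2$, or with $\bP^2$. In the latter case the image of $H$ is a cubic, since $g(H)\le2$ and $h^0(H)\ge7$. As $e<9$, some point of this cubic is blown up on $\Sigma'$, and we take the lines through it. In both cases $\Sigma'$ has a fibration with general fiber $\ell\simeq\bP^1$ and $H\cdot\ell\le2$. Therefore $h^0(H-2\ell)\ge7-2\cdot3>0$.
\end{proof}

\section{Extension from the fibers of a pencil and applications}\label{fib}

In this section we prove Theorem~\ref{bigenus} and collect the volume estimates needed for Theorem~\ref{main}. Let $X$ be a smooth projective $3$-fold of general type which is birationally fibered over a smooth curve $B$, and let $f\colon Z\to B$ be a relative minimal model. Thus $Z$ is $\bQ$-factorial and terminal, $K_Z$ is $f$-nef, and $H^0(Z,2K_Z)=H^0(X,2K_X)$. A general fiber $F$ is a minimal surface of general type contained in the smooth locus of $Z$.

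\subsection{Extension of sections}

\begin{lemma}\label{ext}
Let $M$ be a Weil divisor on $Z$ and $r$ a positive integer. Let $\mu\colon W\to Z$ be a resolution with $\mu^*(M-rF)\equiv A+G$, where $A$ is a nef and big $\bQ$-divisor, $G$ is an effective $\bQ$-divisor, and $L=\mu^*M-G$ has simple normal crossing support. Then $H^0(W,K_W+\ru L)\subset H^0(Z,K_Z+M)$, and the map
\[
H^0(W,K_W+\ru L)\to\bigoplus_{i=1}^rH^0(F_i',K_{F_i'}+\ru{L|_{F_i'}})
\]
is surjective for distinct general fibers $F_1',\dots,F_r'$ of $W\to B$.

In particular, if $\Delta\ge0$ and $M-F-\Delta$ is nef and big, then every section of $\OO_F(K_F+M|_F)\otimes\cJ(\Delta|_F)$ extends to a section of $K_Z+M$.
\end{lemma}

\begin{proof}
The inclusion holds because $\mu_*\ru L\le M$. Since $L-\sum F_i'\equiv A$, we have $H^1(K_W+\ru L-\sum F_i')=0$. Moreover, rounding commutes with restriction to a general fiber. For the last assertion, take $r=1$ and $G=\mu^*\Delta$ on a log resolution.
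\end{proof}

Part (1) of the next lemma is known. Part (2) is a variant of the criterion of Chen, Chen, and Jiang \cite{CCJ,CCJadd} used in \cite[Proposition~4.1]{JL}. We need it for one given divisor, in place of the global log canonical threshold.

\begin{lemma}\label{nef}
\begin{enumerate}
\item $K_Z+F$ is nef.
\item Suppose that $K_Z\equiv tF+\Delta$, where $t\ge1$ is rational and $\Delta\ge0$. If $(F,\frac1t\Delta|_F)$ is klt, then $K_Z$ is nef.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $(N,\theta,\Theta)=(K_Z+F,0,0)$ in (1), and $(N,\theta,\Theta)=(K_Z,\frac1t,\frac1t\Delta)$ in (2). In both cases $N$ is big and $N-K_Z-F\equiv\Theta-\theta N$.

Suppose that $N$ is not nef. Choose a very ample divisor $H$ such that $s=\max\{s'\mid H+s'N\text{ is nef}\}$ is at least $4$, and put $m=\rd s$. For $M=H+(m+1)N-K_Z$, the class
\[
M-F-\Theta\equiv H+(m-\theta)N
\]
is nef and big. By Lemma~\ref{ext}, the system $|H+(m+1)N|$ restricts on $F$ to the complete system $|H|_F+(m+1)K_F|$, which is free. Every horizontal curve meets $F$, so none lies in the base locus. Hence $H+(m+1)N$ is non-negative on horizontal curves. It is also $f$-nef, so it is nef. This contradicts $m+1>s$.
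\end{proof}

If $K_Z\equiv tF+\Delta$ with $t>1$ rational and $\Delta\ge0$, then
\begin{equation}\label{decomp}
K_Z-F\equiv\frac{t-1}{t+1}(K_Z+F)+\frac{2}{t+1}\Delta,
\end{equation}
and the first summand is nef and big by Lemma~\ref{nef}(1).

\subsection{An application to bicanonical pencils}

\begin{proof}[Proof of Theorem~\ref{bigenus}]
Suppose that $P_2(X)\ge16$ and $d_2(X)=1$. Let $f\colon Z\to B$ be a relative minimal model of the fibration induced by $|2K_X|$. The restriction of $H^0(2K_Z)$ to $F$ is spanned by one section $s$, with divisor $D\in|2K_F|$. The movable part of $|2K_Z|$ consists of at least $15$ fibers, so
\[
K_Z\equiv\tfrac{15}2F+\Delta,\qquad\Delta\ge0,\qquad\Delta|_F=\tfrac12D.
\]
We get a contradiction by extending two independent sections of $2K_F$.

If $(F,\frac1{15}D)$ is klt, then $K_Z$ is nef by Lemma~\ref{nef}(2). So $K_Z-F-\frac2{15}\Delta\equiv\frac{13}{15}K_Z$ is nef and big. By Lemma~\ref{ext} all sections of $2K_F$ extend, and $P_2(F)\ge2$.

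Otherwise, the divisor $\frac8{17}D\equiv\frac{16}{17}K_F$ has log canonical threshold at most $\frac{17}{120}<\frac17$. Its multiplier ideal contains $\cJ(D)=\OO_F(-D)$. So Proposition~\ref{return} gives
\[
h^0\big(\OO_F(2K_F)\otimes\cJ(\tfrac2{17}D)\big)>h^0\big(\OO_F(2K_F)\otimes\cJ(\tfrac8{17}D)\big)\ge1.
\]
The sections on the left extend, by Lemma~\ref{ext} and \eqref{decomp} with $t=\frac{15}2$.

The last assertion of the theorem follows from Lemma~\ref{RR}(1).
\end{proof}

\subsection{Volumes along a pencil}\label{volumes}
Call a divisor $L|_{F'}$ obtained in Lemma~\ref{ext} with $M=K_Z$ \emph{$r$-admissible}. It is nef and big, and $K_{F'}-L|_{F'}$ is pseudo-effective.

Let $\tau=\sup\{t\mid K_Z-tF\text{ is big}\}$. For $t<\tau$ put
\[
\psi(t)=\big(\langle(K_Z-tF)^2\rangle\cdot F\big)^{1/2},
\]
where the brackets denote the positive intersection product of \cite{BFJ}. For rational $t$, the number $\psi(t)^2$ is the supremum of $A^2\cdot\mu^*F$ over all resolutions $\mu$ and all decompositions $\mu^*(K_Z-tF)\equiv A+G$ into a nef and big and an effective $\bQ$-divisor. So for an integer $1\le r<\tau$, it is the supremum of the self-intersections of $r$-admissible divisors.

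The function $\psi$ is positive. It is non-increasing because $F$ is nef, and concave by the Hodge index theorem on a general fiber. By Lemma~\ref{nef}(1), $\psi(-1)^2=K_F^2$. By the differentiability of the volume \cite[Theorem~A]{BFJ},
\begin{equation}\label{int}
\Vol(K_Z-sF)=3\int_s^\tau\psi(t)^2\,dt\qquad(s<\tau).
\end{equation}

Suppose that $0<r<\tau$ and $\psi(r)\le\gamma$. Let $-b\le0$ be the slope of a supporting line of $\psi$ at $r$. Then $\psi(t)\le\gamma+b(r-t)$ for all $t<\tau$. Evaluating at $t=-1$ and integrating, we obtain
\begin{equation}\label{three}
\sqrt{K_F^2}\le\gamma+(r+1)b,\qquad\Vol(K_Z-rF)\le\frac{\gamma^3}b,\qquad\Vol(X)\le\frac{(\gamma+rb)^3}b,
\end{equation}
where the last two bounds are void if $b=0$. The last bound is a convex function of $b>0$. For $r=1$, integration over $[0,2]$ and $[0,3]$ also gives
\begin{align}
\Vol(X)-\Vol(K_Z-2F)&\le6\gamma^2+2b^2,\label{two}\\
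\Vol(X)-\Vol(K_Z-3F)&\le9\gamma^2-9b(\gamma-b).\label{thr}
\end{align}

\begin{lemma}\label{finish}
If $\tau>3$ and $F$ satisfies the assumptions on $S$ in Lemma~\ref{cast}, then the restriction of $H^0(Z,2K_Z)$ to $F$ has dimension at least $2$.
\end{lemma}

\begin{proof}
Take a rational $t\in(3,\tau)$. By \eqref{decomp}, some $1$-admissible divisor is numerically the pullback of $\frac{t-1}{t+1}K_F$. Since $\frac{t-1}{t+1}>\frac12$, Lemmas~\ref{cast} and~\ref{ext} apply.
\end{proof}

\section{Extension from non-klt centers of dimension at most $1$}

In this section we show that curves in the non-klt locus cause no loss. We keep the notation of \S\ref{jumps} and assume that $Y$ is of general type. Points are very general with respect to $Y$ and $L$ only, so $\Delta$ may depend on them.

\begin{lemma}\label{curvejump}
Let $t$ be a nontrivial jump whose center is a curve $C$ through a very general point. Let $\nu\colon\widetilde C\to C$ be the normalization and $g\ge2$ its genus. Then $\cG_t=\nu_*\cV$ for a vector bundle $\cV$, and the following hold.
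\begin{enumerate}
\item $h^0(\cG_t)>0$.
\item If $t$ is the first nontrivial jump whose center contains $C$, then $\cV$ is a line bundle of degree at least $2g-1$, so $h^0(\cG_t)\ge2$. Up to a fixed divisor, $H^0(\cM_{t-})$ cuts out the complete system $|\cV|$ on $\widetilde C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $E\to C$ factors through a map $p\colon E\to\widetilde C$. Put $\cV=p_*\OO_E(K_E+\ru{L_t}|_E)$. As $L_t|_E$ is ample, the vanishing theorem on $E$ and the Leray spectral sequence give
\[
H^1(\widetilde C,\cV\otimes P)=0\qquad\text{for all }P\in\operatorname{Pic}^0(\widetilde C).
\]
If $h^0(\cV)=0$, then $\chi(\cV)=0$, and no $\cV\otimes P$ has any cohomology. Viewed as a sheaf on the Jacobian, $\cV$ then has zero Fourier--Mukai transform. So $\cV=0$ by \cite{Muk}, a contradiction. This proves (1).

In (2), we have $\cM_{t-}=\OO_Y(K_Y+\ru L)$ at the generic point of $C$. So $\cV$ has rank $1$, and $\cM_{t-}\to\cG_t$ is generically the restriction to $C$. If $\deg\cV\le2g-2$, then some $\cV\otimes P$ is a subsheaf of $\omega_{\widetilde C}$, and it has nonzero $H^1$. Hence $\deg\cV\geq 2g-1$. The last assertion follows from \eqref{seq}.
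\end{proof}

\begin{theorem}\label{criterion}
Let $Y$ be a smooth projective variety of general type of dimension $n\in\{2,3\}$, $L$ a nef and big $\bQ$-divisor, and $x$ a very general point. Let $\Delta\equiv\delta L$ be effective with $0<\delta<1$. Assume the following.
\begin{itemize}
\item If $n=2$, every component of $\Delta$ which is singular at $x$ has coefficient less than $1$.
\item If $n=3$, every component of $\Delta$ through $x$ has coefficient less than $1$, and $L\le K_Y$.
\end{itemize}
If $\mult_x\Delta\ge n$, then $h^0(K_Y+\ru L)\ge1$. If $\mult_x\Delta\ge n+1$, then the image of $\Phi=\Phi_{|K_Y+\ru L|}$ has dimension at least $2$.
\end{theorem}

\begin{proof}
Call a jump \emph{active} if it is nontrivial and its center contains $x$. The support of $L$ avoids $x$. So a prime divisor through $x$ can be the center of a jump only if its coefficient in $\Delta$ is at least $1$. Hence the center of an active jump $t$ is $\{x\}$ or a curve, and $h^0(\cG_t)>0$ by Lemma~\ref{curvejump}(1).

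Write $J_t$ for the stalk of $\cJ_t$ at $x$, and $\mathfrak m$ for the maximal ideal. If $\mult_x\Delta\ge n$, then $J_1\subset\mathfrak m$. So there is an active jump, and the first assertion follows from \eqref{seq}.

Now let $\mult_x\Delta\ge n+1$, so that $J_1\subset\mathfrak m^2$ by \cite[Proposition~9.3.2]{Laz}. If all active jumps have center $\{x\}$, then $x$ is isolated in the support of $\cM_0/\cM_1$. By \eqref{H1}, $H^0(\cM_0)$ then maps onto $\OO_{Y,x}/\mathfrak m^2$, and $\Phi$ is generically finite.

Otherwise, let $t$ be the first active jump whose center is a curve $C$. By Lemma~\ref{curvejump}(2), $\Phi$ is non-constant on $C$. Suppose that the image of $\Phi$ is a curve $\Sigma$. Then $\Phi(C)$ is dense in $\Sigma$, so
\begin{equation}\label{none}
\text{no nonzero section of $K_Y+\ru L$ vanishes on $C$.}
\end{equation}
In particular $H^0(\cM_t)=0$. Hence there is no active jump after $t$, and $J_t=J_1\subset\mathfrak m^2$.

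We claim that $J_t$ is the ideal $I$ of $C$ at $x$. The two ideals agree at the generic point of $C$, and $J_{t-}/J_t$ is torsion free on $C$. So $J_t=J_{t-}\cap I$. As $J_{t-}$ has finite colength, $I/J_t$ has finite length. A nonzero element of $I/J_t$ would define a global section of $\cM_0/\cM_t$ supported at $x$. By \eqref{H1} it would lift to a section contradicting \eqref{none}. This proves the claim, and therefore $I\subset\mathfrak m^2$.

If $n=2$, then $C$ is singular at $x$ and has coefficient at least $1$ in $\Delta$, against the assumption.

If $n=3$, then $C$ has embedding dimension $3$ at $x$, so $\mult_xC\ge3$. Since $x$ is very general, $\Phi$ is a morphism near $x$, and $\Phi(x)$ is a smooth point of $\Sigma$. Pulling back a local parameter, we see that $\widetilde C\to\Sigma$ has degree at least $3$. The map given by $|\cV|$ factors through $\widetilde C\to\Sigma$, so it has degree $e\ge3$ onto its image. Thus $\deg\cV\ge e(\deg\cV-g)$. Together with $\deg\cV\ge2g-1$, this forces $g=2$ and $\deg\cV=e=3$.

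On the other hand, $\ru L\le K_Y$. So by Lemma~\ref{curve}, $\Phi|_{\widetilde C}$ is given by a subsystem of $|2K_{\widetilde C}|$. As $g=2$, it factors through the hyperelliptic quotient, and $e$ is even. This is a contradiction.
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{nonvan}}

We first construct the divisors to which Theorem~\ref{criterion} applies. We use the differentiation lemma of Ein, K\"uchle, and Lazarsfeld together with a count of jets, in the manner of Nakamaye \cite{Nak}.

\begin{proposition}\label{construct}
Let $Y$ be a smooth projective variety of dimension $n\ge2$, let $\rho\in\{n,n+1\}$, and let $L$ be a $\bQ$-divisor with $\Vol(L)>\rho^n$. For a very general point $x$ there is an effective $\Delta\sim_\bQ L$ with $\mult_x\Delta>\rho$ such that every component $S\ni x$ of coefficient at least $1$ has the following properties:
\begin{enumerate}
\item $S$ is smooth at $x$;
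\item $S$ is the closure of a very general fiber of a rational map from $Y$ to a curve;
\item $\Vol(L-S)\ge\Vol(L)-\rho^n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $s_{\max}$ be the supremum of $\mult_x\Delta$ over effective $\Delta\sim_\bQ L$. Counting conditions gives $s_{\max}>\rho$. For a prime divisor $S\ni x$ and $s<s_{\max}$, put
\[
\sigma_S(s)=\inf\{\mult_S\Delta\mid0\le\Delta\sim_\bQ L,\ \mult_x\Delta\ge s\}.
\]
This function is non-decreasing and convex, hence continuous.

Choose an effective $\Delta_0\sim_\bQ L$ with $\mult_x\Delta_0>\rho$. For each component $S\ni x$ of $\Delta_0$ with $\sigma_S(\rho)<1$, choose an effective $\Delta_S\sim_\bQ L$ with $\mult_x\Delta_S>\rho$ and $\mult_S\Delta_S<1$. For $m\geq 2$ sufficiently divisible, let $m\Delta$ be a general member of the linear system spanned by $m\Delta_0$ and the $m\Delta_S$. By Bertini's theorem, every component $S\ni x$ of $\Delta$ with coefficient at least $1$ has $\sigma_S(\rho)\ge1$. Fix such an $S$ and write $\sigma=\sigma_S$.

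Vanishing to order $m\rho$ at $x$ imposes at most $(m\rho)^n/n!+O(m^{n-1})$ conditions on $|mL|$, and it forces vanishing to order $m$ along $S$. This proves (3).

For (1), we use \cite[Proposition~2.3]{EKL} in the following form: for $D\in|mL|$ there is $D'\in|mL|$ with $S\not\subset D'$ and $\mult_xD'\ge\mult_xD-\mult_SD$. To obtain this form, spread out $(x,S,D)$ over a smooth affine $\Bbbk$-variety, and note that the resulting family of divisors $S$ dominates $Y$. It follows that $\sigma(\rho-\sigma(\rho))=0$. So a supporting line of $\sigma$ at $\rho$ has slope $\kappa\ge1$, and
\[
\sigma(s)\ge\kappa(s-s_0),\qquad\text{where }s_0=\rho-1/\kappa.
\]
Suppose that $\mult_xS\ge2$. If a section of $mL$ has order exactly $j$ at $x$, then its leading form is divisible by the leading form of $S$ raised to the power $\ru{m\sigma(j/m)}$. Summing over $j$ and letting $m\to\infty$, we get
\[
\Vol(L)\le s_0^n+n\int_{s_0}^\infty\max\{s-2\kappa(s-s_0),0\}^{n-1}\,ds=\frac{(\rho-1/\kappa)^n}{1-1/(2\kappa)}.
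\]
Since $(1-1/\rho)^n\le\frac12$, convexity gives $(1-y/\rho)^n\le1-y/2$ for $0\le y\le1$. Taking $y=1/\kappa$ we obtain $\Vol(L)\le\rho^n$, a contradiction.

For (2), let $T$ be the closure over $\Bbbk$ of the Chow point of $S$. Suppose that another member $S'$ of this family passes through $x$. Then $S'\equiv S$ and $S\not\subset S'$. Replacing $S$ by $S'$ in $\Delta$ and using (1), we get an effective $\Delta'\equiv L$ with $\mult_x\Delta'>\rho$ and $S\not\subset\Delta'$. For small rational $\eta>0$, the divisor $L-(1-\eta)\Delta'\equiv\eta L$ is $\bQ$-linearly equivalent to an effective divisor avoiding $x$, because $x$ is outside the augmented base locus of $L$. This gives $\sigma(\rho)=0$, a contradiction.

So exactly one member of the family passes through the very general point $x$. Hence the universal family over $T$ maps birationally onto $Y$, which proves (2).
\end{proof}

Part (2) of the next corollary is \cite[Lemma~4.5]{JL}, which comes from \cite{CJY}.

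\begin{corollary}\label{surf}
Let $S$ be a smooth projective surface of general type and $L$ a nef and big $\bQ$-divisor.
\begin{enumerate}
\item If $L^2>4$, then $h^0(K_S+\ru L)\ge1$.
\item If $L^2>8$, then $h^0(K_S+\ru L)\ge2$.
\item If $L^2>9$, then $\Phi_{|K_S+\ru L|}$ is generically finite.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1) and (3), take $\Delta$ from Proposition~\ref{construct} with $\rho=2$ and $\rho=3$ respectively. Apply Theorem~\ref{criterion} to $\delta\Delta$ with $\delta<1$ close to $1$.

For (2), choose an effective $\Delta\equiv\delta L$, with $\delta<1$, of multiplicity at least $2$ at two very general points. If a curve through one of them is the center of a nontrivial jump, use Lemma~\ref{curvejump}(2). Otherwise each of the two points is the center of a nontrivial jump, and we conclude by \eqref{seq}.
\end{proof}

In the two remaining proofs we replace $X$ by a resolution $\pi\colon X\to X_{\min}$ of a minimal model, and we put $L=\pi^*K_{X_{\min}}$. Then $L$ is nef and big, $L\le K_X$, and $L^3=\Vol(X)$. In particular $H^0(K_X+\ru L)\subset H^0(2K_X)$.

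\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\Vol(X)\ge73$ and $d_2(X)\le1$. By Theorem~\ref{bigenus}, $\chi(\OO_X)\ge8$.

\medskip
{\bf Step 1}. We construct a pencil.

Take $\Delta$ from Proposition~\ref{construct} with $\rho=4$. If all its components through $x$ had coefficient less than $1$, then Theorem~\ref{criterion}, applied to $\delta\Delta$ with $\delta<1$ close to $1$, would give $d_2(X)\ge2$. So $X$ is birationally fibered over a curve, and in the notation of Section~\ref{fib},
\[
\Vol(K_Z-F)\ge\Vol(X)-64\ge9.
\]
In particular $\tau>1$. By Lemma~\ref{RR}(2) and Noether's inequality,
\begin{equation}\label{reg}
q(F)=0\quad\Longrightarrow\quad p_g(F)\ge7\ \text{ and }\ K_F^2\ge10.
\end{equation}

The bicanonical map of $X$ is not generically finite on $F$. So $\psi(1)\le3$, by Lemma~\ref{ext} and Corollary~\ref{surf}(3). Let $-b$ be the slope of a supporting line of $\psi$ at $1$. The second inequality of \eqref{three} gives $b\le3$. The convex function $(3+b)^3/b$ is less than $73$ at $b=0.7$ and at $b=3$. So the third inequality gives
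\[
b<0.7.
\]
Now \eqref{two} yields $\Vol(K_Z-2F)>73-55=18$. In particular $\tau>2$.

\medskip
{\bf Step 2}. We show that $\Phi_{|2K_Z|}$ is constant on $F$.

We claim that $h^0(K_{F'}+\ru{L'})\ge1$ for some $2$-admissible divisor $L'$. If $q(F)>0$, this follows from Lemma~\ref{irreg}. If $q(F)=0$, it suffices by Corollary~\ref{surf}(1) to show that $\psi(2)>2$. Suppose not, and let $-b'$ be the slope of a supporting line at $2$. By \eqref{three} and \eqref{reg},
\[
0.38<\frac{\sqrt{10}-2}3\le b'\le\frac8{18},\qquad\text{so}\qquad\Vol(X)\le\frac{(2+2b')^3}{b'}<\frac{(26/9)^3}{0.38}<64.
\]
This contradiction proves the claim.

By Lemma~\ref{ext} with $r=2$, some nonzero section of $2K_Z$ vanishes on a general fiber $F$. So the image of $F$ is not dense in the bicanonical image. As $d_2(X)\le1$, the image of $F$ is a point.

\medskip
{\bf Step 3}. We bound the invariants of $F$ and conclude.

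By Step~2 and Lemma~\ref{ext}, every $1$-admissible divisor $L'$ has $h^0(K_{F'}+\ru{L'})\le1$. So $\psi(1)\le\sqrt8$ by Corollary~\ref{surf}(2).

Suppose that $q(F)>0$. Then $\psi(1)\le\sqrt{4/3}<1.16$ by Lemma~\ref{irreg}, while $K_F^2\ge2$. By \eqref{three}, $b>0.12$ and $\Vol(X)<(1.16+0.7)^3/0.12<54$, a contradiction. Hence $q(F)=0$, and $p_g(F)\ge7$ by \eqref{reg}.

Suppose that $K_F^2\ge15$. Then $b\ge\frac12(\sqrt{15}-\sqrt8)>0.522$. The function $(\sqrt8+b)^3/b$ is decreasing for $0<b<\sqrt2$, so
\[
\Vol(X)\le\frac{(\sqrt8+0.522)^3}{0.522}<72.1,
\]
a contradiction. Hence $K_F^2\le14$.

Finally, \eqref{thr} with $\gamma=\sqrt8$ gives $\Vol(K_Z-3F)\ge\Vol(X)-72>0$, so $\tau>3$. By Lemma~\ref{finish}, $\Phi_{|2K_Z|}$ is not constant on $F$. This contradicts Step~2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonvan}]
Suppose that $\Vol(X)\ge34$ and $P_2(X)=0$. As in Step~1 above, Proposition~\ref{construct} with $\rho=3$ and Theorem~\ref{criterion} give a fibration with $\Vol(K_Z-F)\ge34-27=7$.

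By Lemma~\ref{ext}, every $1$-admissible divisor $L'$ has $h^0(K_{F'}+\ru{L'})=0$. So $q(F)=0$ by Lemma~\ref{irreg}, and $\psi(1)\le2$ by Corollary~\ref{surf}(1). Lemma~\ref{RR} gives $\chi(\OO_X)\ge6$ and $p_g(F)\ge5$. Hence $K_F^2\ge6$.

Let $-b$ be the slope of a supporting line of $\psi$ at $1$. By \eqref{three}, $0.2<b\le\frac87$. The convex function $(2+b)^3/b$ is less than $34$ at $b=\frac87$, and also at $b=\sqrt2-1$, where it equals $17+12\sqrt2$. So $b<\sqrt2-1$, and \eqref{three} gives $K_F^2\le7$. By \eqref{thr},
\[
\Vol(K_Z-3F)\ge34-36+9b(2-b)>0.
\]
Thus $\tau>3$, and Lemma~\ref{finish} contradicts $P_2(X)=0$.
\end{proof}

\end{document}
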